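\documentclass[a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{block}[thm]{}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{nota}[thm]{Notation}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Al}{\mathbb{A}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\sm}{\setminus}

\title{The Milnor fiber boundary of a hyperplane arrangement determines its
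combinatorics, up to parallel connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
N\'emethi and Szil\'ard conjectured, and Sigur{\dh}sson and Viu-Sos proved, that
the combinatorics of a line arrangement can be recovered from the boundary of its
Milnor fiber. We solve this problem for irreducible hyperplane arrangements in
every dimension. If the arrangement is not a parallel connection, then the
homotopy type of the boundary determines the intersection lattice. For parallel
connections this can fail, and we describe exactly which lattices can share a
boundary. As an application, outside of this exceptional class, every algebraic
isomorphism between Milnor fibers is linear.
\end{abstract}

\tableofcontents

\section{Introduction}

\begin{block}
Let $\A$ be an essential central arrangement of $d$ distinct hyperplanes in
$\C^r$, $r\geq 3$, defined by a product of linear forms
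$f=\alpha_1\cdots\alpha_d$. Its \emph{combinatorics} is the intersection lattice
$P_\A$, or equivalently, the matroid of the forms $\alpha_i$. Its \emph{Milnor
fiber} $F_\A=f^{-1}(1)$ is a cyclic cover of degree $d$ of the complement
$U_\A\subset\CP^{r-1}$. A large sphere cuts out of $F_\A$ a closed manifold
$\partial F_\A$ of dimension $2r-3$, the \emph{Milnor fiber boundary}. We refer
to \cite{OT,Suciu} for background.

When $r=3$, the boundary is a plumbed three manifold. N\'emethi and Szil\'ard
\cite{NSz} constructed it from $P_\A$, and conjectured that no combinatorial
information is lost in the process. Sigur{\dh}sson and Viu-Sos \cite{SV} proved
the conjecture by computing Neumann's normal form of the plumbing graph. Three
manifold topology had earlier been used by Jiang and Yau \cite{JY} to recover the
combinatorics of a line arrangement from its complement.

For $r\geq 4$ there is no such normal form, and there are reasons to doubt the
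statement. The group $\pi_1(\partial F_\A)$, which governs the three dimensional
case, is now equal to $\pi_1(F_\A)$ and only sees a generic section of dimension
three. Moreover, the complement does not know which of its divisors at infinity
are hyperplanes. Parallel connections give arrangements with different lattices
and isomorphic complements \cite{EF}, and Cremona transformations exchange
hyperplanes with intersections of higher codimension \cite{SW}.

We show that, for the Milnor fiber boundary, only the first of these phenomena
survives. An irreducible arrangement is called \emph{exceptional} if it is a
parallel connection, that is, if its restriction to one of its hyperplanes is
reducible. Otherwise it is called \emph{non-exceptional}. For $r=3$,
non-exceptional means that every line contains at least three intersection
points, as in \cite{SV}. Any arrangement whose matroid is $3$-connected is
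non-exceptional.
\end{block}

\begin{thmA}\label{thm:A}
Let $\A$ and $\A'$ be essential central arrangements in $\C^r$, $r\geq3$, with
$\A$ non-exceptional. If $\partial F_\A$ and $\partial F_{\A'}$ are homotopy
equivalent, then $P_\A\cong P_{\A'}$.
\end{thmA}

In particular, the homeomorphism type of the Milnor fiber of a non-exceptional
arrangement determines its combinatorics.

Any irreducible arrangement is glued along a tree from \emph{pieces} which are
not parallel connections. A hyperplane of a piece has a \emph{weight}, which
counts the hyperplanes attached to the piece through it, itself included. The
\emph{weighted combinatorics} of $\A$ is the unordered list of the weighted
matroids of its pieces, see \ref{block:pieces}. The following result says that
this is precisely the combinatorial information contained in the boundary.

\begin{thmA}\label{thm:B}
Let $\A$ and $\A'$ be essential central arrangements in $\C^r$, $r\geq3$, with
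$\A$ irreducible.
\begin{enumerate}
\item If $\partial F_\A$ and $\partial F_{\A'}$ are homotopy equivalent, then
$\A'$ is irreducible and has the same weighted combinatorics as $\A$.
\item If $\A'$ is irreducible and has the same weighted combinatorics as $\A$,
then there is an arrangement $\A''$ with $P_{\A''}\cong P_{\A'}$ whose Milnor
fiber is isomorphic to $F_\A$, and whose Milnor fiber boundary is diffeomorphic
to $\partial F_\A$.
\end{enumerate}
\end{thmA}

The proof also gives a Torelli type statement, whose analogue for complements
fails already for the braid arrangement.

\begin{corA}\label{cor:C}
If $\A$ is non-exceptional, then any isomorphism of algebraic varieties
$F_\A\to F_{\A'}$ is the restriction of a linear automorphism of $\C^r$ taking
$\A$ to $\A'$.
\end{corA}

\begin{rem}
The hypotheses cannot be dropped. Example \ref{ex:six} gives two irreducible
arrangements in $\C^6$ with isomorphic Milnor fibers and different lattices, and
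Example \ref{ex:red} gives two reducible ones in $\C^4$. Also, for $r\geq4$ the
boundary is a strictly finer invariant than the lattice of a non-exceptional
arrangement (Example \ref{ex:converse}). Thus, of the two implications which hold
for lines, the one proved in \cite{SV} persists, and the one proved in \cite{NSz}
does not.

For $r=3$, we obtain a new proof of the conjecture for irreducible arrangements,
without three manifold topology. The paper \cite{SV} gives in addition an
algorithm on plumbing graphs, and treats pencils and near-pencils. Our results do
not decide whether $b_1(F_\A)$ is combinatorial; see \cite{XYZ} for recent
progress on that question.
\end{rem}

\begin{block}
In place of the plumbing graph, we use the homology of the maximal free abelian
cover of $\partial F_\A$, as a module over a Laurent polynomial ring. Localizing
in codimension one finds the analogues of the nodes of the graph. This step is
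modelled on the computation of the Alexander polynomial of the boundary manifold
of a line arrangement by Cohen and Suciu \cite{CS}. Localizing in codimension two
finds the analogues of the strings between nodes. The arithmetic of the cyclic
cover along these strings then singles out the hyperplanes among the nodes.

Section \ref{s:prelim} introduces flacets and pieces. In Section \ref{s:main} we
define the invariants and state the main theorem. Section \ref{s:model}
decomposes the boundary by means of the wonderful model, and Section
\ref{s:planes} computes the localizations. Exceptional arrangements are treated
in Section \ref{s:exc}, and non-exceptional ones in Section \ref{s:nonexc}.
\end{block}

\begin{nota}
All arrangements are central and essential. Objects associated with a second
arrangement $\A'$ carry a prime. We often write $j$ for the set $\{j\}$. Our
matroid terminology is that of \cite{Oxley}.
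\end{nota}

\section{Preliminaries on hyperplane arrangements}\label{s:prelim}

\begin{block}
Let $M$ be the simple matroid of rank $r$ on $E=\{1,\ldots,d\}$ represented by
the $\alpha_i$. It is connected if and only if $\A$ is irreducible. A flat is
\emph{proper} if it differs from $\emptyset$ and $E$, and a \emph{$2$-flat} is a
flat of rank two. For a proper flat $X$, the matroids $M|X$ and $M/X$ are
represented by the corresponding localization and restriction of $\A$. We denote
their projective complements by $U(M|X)$ and $U(M/X)$, and set $U=U_\A$. The
Euler characteristic of such a complement is Crapo's beta invariant, up to sign,
so it is nonzero when the matroid is connected \cite{Crapo}. Following \cite{FS},
a \emph{flacet} is a proper flat $X$ such that $M|X$ and $M/X$ are connected.
\end{block}

\begin{block}
Using meridians, we identify
\[
  L=H_1(U;\Z)=\Z^E/\Z(1,\ldots,1),\qquad V=L\otimes\Q .
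\]
Thus vectors in $V$ are functions on $E$, modulo constants. For
$\emptyset\neq X\subsetneq E$, let $1_X$ be the indicator function, and $e_X$ its
class, which is a primitive vector of $L$. The cover $F_\A\to U$ corresponds to
\[
  \deg\colon L\to\Z/d,\qquad \deg e_X=|X| .
\]
We set $K=\ker(\deg)$, and
\[
  c_X=\gcd(d,|X|),\qquad \gamma_X=\frac{d}{c_X}\,e_X,\qquad
  \Gamma=\{\pm\gamma_X \mid X \text{ is a flacet}\}.
\]
The vector $\gamma_X$ is primitive in $K$, and $\gamma_{E\sm X}=-\gamma_X$. Hence
every element of $\Gamma$ equals $\gamma_Q$ for a unique set $Q$, and at least
one of $Q$, $E\sm Q$ is a flacet.
\end{block}

\begin{block}\label{block:obs}
An element $j$ of a connected matroid $M$ is a \emph{joint} if $M/j$ is
disconnected. Two observations will be used repeatedly.
\begin{enumerate}
\item If $Z$ is a $2$-flat and $j\in Z$ is not a joint, then $(E\sm Z)\cup j$ is
not a flat. Otherwise its rank would be at most $r-1$, and $Z\sm j$ would be a
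separator of $M/j$.
\item Suppose that some nonzero vectors satisfy exactly one linear relation, up
to a scalar, and that it involves all of them. If each of them lies in a summand
of a given direct sum, then they all lie in the same summand.
\end{enumerate}
\end{block}

\begin{block}\label{block:pieces}
Let $M$ be connected, with a joint $j$. Then $E=E_+\cup E_-$, where $E_\pm$ are
flats of rank at least two whose linear spans meet in $\C\alpha_j$. In other
words, $M$ is the \emph{parallel connection} of $M|E_+$ and $M|E_-$. A parallel
connection of loopless matroids is connected if and only if both sides are
\cite[Section 7.1]{Oxley}.

Repeating this, we write $E$ as a union of flats $E_p$, the \emph{pieces}, such
that each $M|E_p$ is connected, of rank at least two, and has no joints. The
pieces and the elements which they share form a tree. Let $\rho_p\colon E\to E_p$
be the identity on $E_p$, and send any other element to the element of $E_p$
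through which it is attached in this tree. The fibers of $\rho_p$ are the
\emph{branches} of $E_p$, and the \emph{weight} of $i\in E_p$ is
$|\rho_p^{-1}(i)|$. The \emph{weighted combinatorics} is the multiset of
isomorphism classes of the weighted matroids $M|E_p$. Let $V_p\subset V$ consist
of the functions which are constant on each branch of $E_p$.
\end{block}

\begin{lem}\label{lem:pieces}
If $M$ is disconnected, then $\Gamma$ spans at most a line. If $M$ is connected,
then the following hold.
\begin{enumerate}
\item We have $U\cong\prod_p U(M|E_p)$. The first homology of the factor
$U(M|E_p)$ is $L\cap V_p$, and its meridians are the vectors $e_Y$, where $Y$ is
a branch of $E_p$.
\item The flacets of $M$ are the sets $\rho_p^{-1}(X)$, where $X$ is a flacet of
$M|E_p$. In particular, branches are flacets, and the joints are the elements
lying in more than one piece.
\item The set $\Gamma$ spans $V$, and $V=\bigoplus_pV_p$ is the unique finest
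direct sum decomposition such that $\Gamma$ lies in the union of the summands.
\end{enumerate}
\end{lem}

\begin{proof}
A disconnected matroid has a flacet only if it has exactly two components, and
then the flacets are these components.

For (i) and (ii), it is enough to consider one parallel connection. In the chart
$\alpha_j=1$, the complement is the product of the complements of the two sides,
which gives (i). A connected flat $X\not\ni j$ lies in one side, say $E_+$. Then
$M/X$ is the parallel connection of $(M|E_+)/X$ and $M|E_-$. A flat $X\ni j$ with
$M/X$ connected contains one side, say $E_-$. Then $M|X$ is the parallel
connection of $M|(X\cap E_+)$ and $M|E_-$. This gives (ii). Finally, the branch
vectors of $E_p$ span $V_p$, and their only relation is that they sum to zero.
Thus (iii) follows from \ref{block:obs}(ii).
\end{proof}

\section{Alexander modules and main theorem}\label{s:main}

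\begin{block}
Let $B$ be a connected finite complex, let $H$ be $H_1(B;\Z)$ modulo torsion, and
set $H_\Q=H\otimes\Q$. Write $t^v$, $v\in H$, for the monomials of the group ring
$R=\C[H]$. For a subspace $\Pi\subset H_\Q$, let $R_\Pi$ be the localization of
$R$ at the prime ideal generated by all $t^v-1$ with $v\in H\cap\Pi$. It is a
regular local ring of dimension $\dim\Pi$. If $v\notin\Pi$, then $t^v-1$ is a
unit. If $v_1,\ldots,v_k\in H$ form a basis of $\Pi$, then the $t^{v_a}-1$
generate the maximal ideal. The \emph{localized Alexander module} is the total
homology with local coefficients
\[
  \Al_\Pi=H_*(B;R_\Pi).
\]
\end{block}

\begin{defi}
A two dimensional subspace $\Pi\subset H_\Q$ is a \emph{linked plane} if the
module $\Al_\Pi$ is not the sum of the kernels of the operators $t^v-1$, for
$0\neq v\in H\cap\Pi$.
\end{defi}

These notions are homotopy invariant. For $B=\partial F_\A$, we will embed $V$ in
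$H_\Q$ in \ref{block:embed}. We can now state the precise form of our result.

\begin{thm}\label{thm:main}
Let $\A$ be irreducible, and let $\partial F_\A\to\partial F_{\A'}$ be a homotopy
equivalence.
\begin{enumerate}
\item The arrangement $\A'$ is irreducible, $d'=d$, and the induced map in
homology restricts to an isomorphism $T\colon V\to V'$. There is a bijection
$p\mapsto p'$ between pieces with $T(V_p)=V'_{p'}$.
\item There are a sign $\varepsilon$ and weight preserving bijections
$E_p\to E'_{p'}$ such that $Te_Y=\varepsilon e_{Y'}$ whenever $Y$ and $Y'$ are
corresponding branches.
\item These bijections are isomorphisms of matroids.
\end{enumerate}
\end{thm}

\begin{proof}
Part (i) is contained in Lemma \ref{lem:T}. Part (ii) is Lemma \ref{lem:exc} if
$\A$ is exceptional, and follows from Lemmas \ref{lem:twosum} and \ref{lem:three}
otherwise. Part (iii) follows from (ii) by Lemma \ref{lem:matroid}.
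\end{proof}

This proves Theorem \ref{thm:B}(i). Theorem \ref{thm:A} is the case of one piece.

\section{The wonderful model of the boundary}\label{s:model}

\begin{block}
We use the wonderful compactification of $U$, obtained by blowing up all the
intersections in order of increasing dimension \cite{DP}. Its boundary is a
simple normal crossing divisor, with one component $D_X$ for each proper flat.
Components meet precisely when their flats form a \emph{flag}
$\Fl=(X_1\subsetneq\cdots\subsetneq X_k)$. The open stratum of $D_X$ is
$U(M|X)\times U(M/X)$.

Let $\bar U$ be the real oriented blow-up along this divisor. It is a compact
manifold with corners, with interior $U$. Its boundary is the union of faces
$N_X$, and $N_X$ is a principal circle bundle over the real oriented blow-up of
$D_X$ along the other components. Set $N_\Fl=\bigcap_{X\in\Fl}N_X$.

The cover $F_\A\to U$ extends over $\bar U$. Denote by $B$, $B_X$, $B_\Fl$ the
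preimages of $\partial\bar U$, $N_X$, $N_\Fl$. Both $B$ and $\partial F_\A$ bound
compact manifolds with interior $F_\A$. Comparing nested collars shows that they
are homotopy equivalent, and from now on we work with $B$.
\end{block}

\begin{block}\label{block:faces}
We recall the description of $N_\Fl$. Put $X_0=\emptyset$ and $X_{k+1}=E$. Choose
a splitting $\C^r=W_1\oplus\cdots\oplus W_{k+1}$ such that the forms in $X_a$ cut
out $W_{a+1}\oplus\cdots\oplus W_{k+1}$. For $i\in X_a\sm X_{a-1}$, set
$\alpha^\Fl_i(w)=\alpha_i(w_a)$. These forms represent the matroid
\[
  M_\Fl=\bigoplus_{a=1}^{k+1}(M|X_a)/X_{a-1}.
\]
Let $U_\Fl$ be their projective complement. One approaches $N_\Fl$ by letting
$\|w_1\|\ll\cdots\ll\|w_{k+1}\|$, and then $\alpha_i/\alpha_i^\Fl\to1$. The
interior of $N_\Fl$ is the quotient of $U_\Fl$ by positive rescalings of the
$w_a$. Consequently $N_\Fl\simeq U_\Fl$, and $H_1(N_\Fl;\Z)$ is identified with
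the subgroup of $L$ generated by the $e_Y$, where $Y$ is a parallel class of
$M_\Fl$. The fiber of $N_X$ has class $e_X$. This subgroup contains $e_i$ for
$i\in X_1$, so $B_\Fl$ is connected.

Let $V_\Fl\subset V$ consist of the functions which are constant on each
connected component of $M_\Fl$. It contains $e_X$ for all $X\in\Fl$. It is a line
if and only if $\Fl$ consists of a single flacet. Rescaling the irreducible
factors defines an action on $U_\Fl$ of a torus with first homology
$L\cap V_\Fl$.
\end{block}

\begin{block}\label{block:embed}
Let $\mu_X\in H_1(\partial\bar U;\Z)$ be the class of the fiber of $N_X$. If $X$
and $Y$ are comparable, then $N_X\cap N_Y$ contains fibers of both bundles, so
$e_Y\in H_1(N_X)$ maps to $\mu_Y$. Computing in $N_X$ gives
$\mu_X=\sum_{i\in X}\mu_i$. In $N_j$ we have $e_j+\sum_Z(e_Z-e_j)=0$, summing over
the $2$-flats containing $j$. Hence $\sum_{i\in E}\mu_i=0$. It follows that
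$e_i\mapsto\mu_i$ defines a section $\sigma\colon L\to H_1(\partial\bar U;\Z)$,
and that each inclusion $N_\Fl\subset\partial\bar U$ induces the restriction of
$\sigma$.

By transfer, $H_1(\partial\bar U;\Q)$ is the subspace of $H_\Q=H_1(B;\Q)$ fixed by
the deck group. Through $\sigma$, we regard $V$ as a subspace of $H_\Q$. The map
$B\to\bar U$ induces a retraction $q\colon H_\Q\to V$ with $q(H)\subset K$. In
particular,
\[
  \Lambda:=H\cap V\subset K .
\]
\end{block}

\begin{lem}\label{lem:torus}
For every flag, $\Lambda\cap V_\Fl=K\cap V_\Fl$. If $v$ lies in this group, then
$t^v-1$ annihilates $H_*(B_\Fl;R)$. In particular, $H_*(B_\Fl;R_\Pi)=0$ unless
$V_\Fl\subset\Pi$.
\end{lem}

\begin{proof}
A vector $v\in K\cap V_\Fl$ defines a circle action on $U_\Fl$. It lifts to the
cyclic cover, because $\deg v=0$. An orbit is central in $\pi_1(U_\Fl)$, so the
class of its lift is fixed by the deck group. Its image in $H$ is therefore $v$.
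On the $H$-cover, the action gives a homotopy from the identity to the deck
transformation $t^v$.
\end{proof}

Note that $de_i\in\Lambda$ for all $i$, and that $\gamma_X$ is a primitive
element of $H$ for every proper flat $X$, since $q(H)\subset K$.

\begin{block}\label{block:OS}
Let $\Theta_k$ be the image of the map $H_k(U;\Q)\to\bigwedge^kV$ dual to the cup
product. It is spanned by the vectors $e_{X_1}\wedge\cdots\wedge e_{X_k}$
associated with flags \cite[Theorem 4]{Zharkov}. Denote by $x_i$ the coordinates
on $\Q^E$. By the Orlik--Solomon theorem \cite{OT}, a set $\{i_0,\ldots,i_k\}$ is
dependent if and only if
\[
  (x_{i_1}-x_{i_0})\wedge\cdots\wedge(x_{i_k}-x_{i_0})
\]
vanishes on $\Theta_k$. For $k=2$, the forms given by dependent triples span the
annihilator of $\Theta_2$.
\end{block}

\begin{lem}\label{lem:theta}
The space $\Theta_k$ is the intersection of $\bigwedge^kV$ with the image of
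$H_k(B;\Q)\to\bigwedge^kH_\Q$.
\end{lem}

\begin{proof}
The retraction $q$ maps this image into $\Theta_k$, which gives one inclusion.
Conversely, let $\Fl$ be a flag of length $k$. The commuting circle actions given
by the $\gamma_X$, $X\in\Fl$, sweep out a torus in $B_\Fl$, whose class maps to
$\gamma_{X_1}\wedge\cdots\wedge\gamma_{X_k}$.
\end{proof}

\section{Flacets and linked planes}\label{s:planes}

\begin{block}\label{block:circle}
The face $B_X$ is a circle bundle with fiber class $\gamma_X$. Its base
$\Sigma_X$ is a compact oriented manifold with corners, whose interior is a
cyclic cover of $U(M|X)\times U(M/X)$ of degree $c_X$. Since $t^{\gamma_X}-1$ is
not a zero divisor, the Serre spectral sequence gives
\[
  H_*(B_X;R_\Pi)=H_*(\Sigma_X;\Oo_X),\qquad \Oo_X=R_\Pi/(t^{\gamma_X}-1).
\]
The same holds relative to the boundary.
\end{block}

\begin{lem}\label{lem:lines}
\begin{enumerate}
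\item A primitive vector $v\in H$ lies in $\Gamma$ if and only if
$\Al_{\Q v}\neq0$.
\item Every linked plane is equal to $V_\Fl$ for some flag $\Fl$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Pi$ be a line, or a plane which is not of the form $V_\Fl$. By Lemma
\ref{lem:torus}, every $B_\Fl$ with $\dim V_\Fl\geq2$ is acyclic over $R_\Pi$.
The Mayer--Vietoris spectral sequence therefore gives
\[
  \Al_\Pi=\bigoplus_{X}H_*(\Sigma_X;\Oo_X),
\]
where $X$ runs through the flacets with $e_X\in\Pi$. Each summand is annihilated
by $t^{\gamma_X}-1$, which proves (ii). If $\Pi$ is a line, then $\Oo_X$ is a
field. Each summand is then nonzero, because $\Sigma_X$ has nonzero Euler
characteristic. This proves (i).
\end{proof}

\begin{defi}
Let $M$ be connected. A pair $(j,Z)$ is \emph{admissible} if $Z$ is a $2$-flat
containing no joint, $j\in Z$, and $M/Z$ is connected. We set
\[
  \Pi(j,Z)=\Q e_j+\Q e_Z=V_{(j\subset Z)},\qquad
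  Z^*=\begin{cases} Z & \text{if } |Z|\geq3,\\ Z\sm j&\text{if }|Z|=2.\end{cases}
\]
Both $j$ and $Z^*$ are flacets, and $e_j,e_{Z^*}$ span $\Pi(j,Z)$.
\end{defi}

We need the following theorem of Cohen, Dimca and Orlik \cite[Theorem 1]{CDO}.
Consider a rank one local system on the complement of an arrangement in $\CP^m$.
Suppose that there is a hyperplane of the arrangement such that the monodromy is
nontrivial around every dense edge (connected flat) contained in it. Then the
cohomology is concentrated in degree $m$. By duality, so is the homology.

\begin{lem}\label{lem:linked}
If $(j,Z)$ is admissible, then $\Pi=\Pi(j,Z)$ is a linked plane.
\end{lem}

\begin{proof}
Homology is taken with coefficients in $R_\Pi$, unless otherwise indicated. Let
$\kappa$ be the residue field of $R_\Pi$, and set $m=r-2$.

\emph{Step 1: reduction to two faces.} The sets $X$ with $e_X\in\Pi$ are $j$,
$Z$, $Z\sm j$ and their complements. The set $E\sm j$ is not a flat, as $M$ is
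connected, and neither is $(E\sm Z)\cup j$, by \ref{block:obs}(i). The set
$Z\sm j$ is a flat only if $|Z|=2$. If $E\sm Z$ is a flat, then its face is
disjoint from those of the other flats in this list. Set
\[
  B^1=B_j,\qquad B^2=B_Z\cup B_{Z^*},\qquad B^0=B^1\cap B^2=B_{(j\subset Z)} .
\]
By Lemma \ref{lem:torus} and Mayer--Vietoris, $H_*(B^1\cup B^2)$ is a direct
summand of $\Al_\Pi$.

If $Z=\{j,k\}$, then $B_Z$ is a product cobordism between $B_{(j\subset Z)}$ and
$B_{(k\subset Z)}$. Thus $B^2$ is $B_k$ with a collar attached along one face.
Put $X_1=j$ and $X_2=Z^*$. In all cases, exactly one boundary face of $B_{X_a}$
involves only flats from the above list. The other faces, and all intersections
involving them, are acyclic. By \ref{block:circle}, for $a=1,2$ we have
\[
  H_*(B^a)=H_*(\Sigma_{X_a};\Oo_{X_a}),\qquad
  H_*(B^a,B^0)=H_*(\Sigma_{X_a},\partial\Sigma_{X_a};\Oo_{X_a}).
\]
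Here $\Oo_{X_a}$ is a discrete valuation ring with residue field $\kappa$.
Similarly, $B^0$ is homotopy equivalent to a torus bundle over $U(M/Z)$, and
$H_*(B^0)=H_*(U(M/Z);\kappa)$.

\emph{Step 2: vanishing.} We claim that the homology and cohomology of
$\Sigma_{X_a}$ with coefficients in $\kappa$ are concentrated in degree $m$, and
those of $U(M/Z)$ in degree $m-1$. By semicontinuity, it suffices to prove this
for one character of $H/(H\cap\Pi)$. We take $\chi\circ q$, where $\chi$ is an
injective character of $L/(L\cap\Pi)$. Thus $\chi(e_Y)$ has infinite order
whenever $e_Y\notin\Pi$.

On $\Sigma_j\simeq U(M/j)$, the monodromy around the edge given by a flat
$Y\supsetneq j$ is $\chi(e_Y)$. It is trivial only for $Y=Z$. The vanishing
theorem applies, using the hyperplane given by any other $2$-flat containing $j$.
The same argument treats $\Sigma_k$ when $Z=\{j,k\}$. On $U(M/Z)$, the monodromy
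around every edge has infinite order. Finally, let $|Z|\geq3$. The (co)homology
of $\Sigma_Z$ is a sum of (co)homologies of $U(M|Z)\times U(M/Z)$, with
coefficients in twists of $\chi$ by characters of finite order. Each twist is
nontrivial on the punctured line $U(M|Z)$, since $e_k\notin\Pi$ for
$k\in Z\sm j$. The vanishing theorem still applies to $U(M/Z)$, and the claim
follows from the K\"unneth formula.

Consequently, the homology and cohomology of $\Sigma_{X_a}$ over $\Oo_{X_a}$ are
free and concentrated in degree $m$. So $H_{m-1}(B^a)=0$, and by Poincar\'e
duality $H_m(B^a,B^0)$ is a free $\Oo_{X_a}$-module. Furthermore,
$H_{m-1}(B^0)\neq0$, because $U(M/Z)$ has nonzero Euler characteristic.

\emph{Step 3: conclusion.} By Step 2, the Mayer--Vietoris map
\[
  \delta\colon H_m(B^1\cup B^2)\to H_{m-1}(B^0)
\]
is surjective and nonzero. Let $u\in H_m(B^1\cup B^2)$ be annihilated by $t^v-1$,
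with $0\neq v\in H\cap\Pi$. Choose $a$ such that $v$ is not proportional to
$\gamma_{X_a}$. Then $t^v-1$ is nonzero in $\Oo_{X_a}$. Hence the image of $u$ in
the free $\Oo_{X_a}$-module
\[
  H_m(B^1\cup B^2,B^{3-a})=H_m(B^a,B^0)
\]
is zero. Since $\delta$ factors through this module, $\delta u=0$. Thus such
elements $u$ do not generate $H_m(B^1\cup B^2)$.
\end{proof}

From now on, $\A$ is irreducible and we fix a homotopy equivalence $B\to B'$.

\begin{lem}\label{lem:T}
The arrangement $\A'$ is irreducible, $d'=d$, and the induced map
$H_\Q\to H'_\Q$ restricts to an isomorphism $T\colon V\to V'$. It matches
$\Lambda$, $\Gamma$, the linked planes and the spaces $\Theta_k$ with their
counterparts for $\A'$. There is a bijection $p\mapsto p'$ between pieces with
$T(V_p)=V'_{p'}$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:lines}(i), the isomorphism $H\to H'$ takes $\Gamma$ to
$\Gamma'$. The span $V$ of $\Gamma$ has dimension $d-1\geq3$. By Lemma
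\ref{lem:pieces}, $M'$ is connected and $\Gamma'$ spans $V'$. The rest follows
from the definitions and from Lemmas \ref{lem:theta} and \ref{lem:pieces}(iii).
\end{proof}

In particular, $\A'$ is exceptional if and only if $\A$ is. The proof of Theorem
\ref{thm:main} uses only the properties listed in Lemma \ref{lem:T}. They are
shared by $-T$ and by $T^{-1}$.

\begin{lem}\label{lem:matroid}
Suppose that $\pm T$ takes the branch vectors of $E_p$ to those of $E'_{p'}$.
Then the resulting bijection $E_p\to E'_{p'}$ is an isomorphism of matroids.
\end{lem}

\begin{proof}
By Lemma \ref{lem:pieces}(i), $U(M|E_p)$ is a direct factor of $U$. Its space
$\Theta_k$ is therefore $\Theta_k\cap\bigwedge^kV_p$, which $T$ respects. By
\ref{block:OS}, the bijection matches the dependent sets.
\end{proof}

The next lemma replaces the continued fractions attached to the strings of a
plumbing graph.

\begin{lem}\label{lem:string}
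Let $(j,Z)$ be admissible, and write $T\gamma_j=\gamma_Q$ and
$T\gamma_{Z^*}=\gamma_S$.
\begin{enumerate}
\item The plane $T\Pi(j,Z)$ consists of the functions which are constant on the
blocks of a partition of $E'$ into three sets. The sets $Q$ and $S$ are unions of
blocks.
\item We have $\lcm(c_Q,c_S)=c_{Z^*}$.
\item If $Z=\{j,k\}$, then $Te_j=e_Q$, $Te_k=e_S$, and $|Q|=|S|$ is prime to $d$.
If $|Q|\leq d/2$, then $Q\cap S=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\Pi=\Pi(j,Z)$. By Lemmas \ref{lem:linked} and \ref{lem:lines}(ii), we have
$T\Pi=V'_\Fl$ for a flag $\Fl$ of $M'$. This gives (i).

The vectors $e_Q,e_S$ are independent, and so form a basis of
$L'\cap T\Pi\cong\Z^3/\Z(1,1,1)$. In this lattice, $K'\cap T\Pi$ has index
$d/\gcd(c_Q,c_S)$, and $\Z\gamma_Q+\Z\gamma_S$ has index $d^2/(c_Qc_S)$. Thus
\[
  [K'\cap T\Pi:\Z\gamma_Q+\Z\gamma_S]=\frac{d}{\lcm(c_Q,c_S)} .
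\]
In the same way, $[K\cap\Pi:\Z\gamma_j+\Z\gamma_{Z^*}]=d/c_{Z^*}$. Lemma
\ref{lem:torus} gives $T(K\cap\Pi)=K'\cap T\Pi$, and (ii) follows.

If $Z=\{j,k\}$, then (ii) says that $c_Q=c_S=1$, so $Te_j=e_Q$ and $Te_k=e_S$.
Since $e_j-e_k\in K\cap\Pi$, we have $e_Q-e_S\in K'$, that is, $|Q|=|S|$. The
sets $Q,S$ are then neither nested nor complementary. So either both are blocks,
or both are complements of blocks. In the second case $|Q|>d/2$.
\end{proof}

\section{Exceptional arrangements}\label{s:exc}

An \emph{end} is a piece containing exactly one joint. An exceptional arrangement
has at least two ends, and each end contains at least two elements which are not
joints.

\begin{lem}\label{lem:exc}
Theorem \ref{thm:main}(ii) holds if $\A$ is exceptional.
\end{lem}

\begin{proof}
We first show that $\Lambda=K$. Let $Y$ be a branch of a piece $E_p$, and let
$a\notin E_p$ be an element which is not a joint. If $a\in Y$, then
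$a\subsetneq Y$ is a flag. Otherwise, $Y$ and $a$ lie on opposite sides of the
joint $\rho_p(a)$ and avoid it, so $Y\subsetneq Y\cup a$ is a flag. In both
cases, Lemma \ref{lem:torus} gives $e_Y-|Y|e_a\in\Lambda$. In particular, the
vectors $e_a$, for $a$ not a joint, are all congruent modulo $\Lambda$. The branch
vectors generate $L$, so $L/\Lambda$ is generated by one such $e_a$. As
$de_a\in\Lambda\subset K$, we get $\Lambda=K$. Likewise, $\Lambda'=K'$.

Let $a,b$ be elements of different pieces which are not joints. Write $M$ as a
parallel connection of $M_+$ and $M_-$, with $a$ in the first and $b$ in the
second. Since $M/a$ and $M/b$ are connected, so are $M_+/a$ and $M_-/b$, and so is
their parallel connection $M/\{a,b\}$. The set $\{a,b\}$ is a flat, so
$(a,\{a,b\})$ is admissible. We apply Lemma \ref{lem:string}(iii) to all these
pairs, and replace $T$ by $-T$ if necessary. We obtain $Te_a=e_{Q_a}$ for every
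$a$ which is not a joint. The sets $Q_a$ have a common size $s\leq d/2$ prime to
$d$, and $Q_a\cap Q_b=\emptyset$ when $a,b$ lie in different pieces.

Since $L=K+\Z e_a$ and $L'=K'+\Z e_{Q_a}$, it follows that
\[
  T(L)=L',\qquad \deg\circ\, T=s\cdot\deg .
\]
In particular, for every flacet $Y$, we have $Te_Y=e_{Y'}$ for some set $Y'$.

Next we prove that $s=1$. Let $E_p$ be an end. Its branches are singletons
$a_1,\ldots,a_n$, with $n\geq2$, and one further set $Y$. The function
$1_{Y'}+\sum_l1_{Q_{a_l}}$ is constant. It is at most $1$ on $Q_b$, where $b$ is
taken from another end. So $Y',Q_{a_1},\ldots,Q_{a_n}$ form a partition of $E'$.
Their vectors span $V'_{p'}$, and so they are the branches of $E'_{p'}$.

Suppose that $s>1$. A branch with more than one element contains an end. Thus the
sets $Q_{a_l}$, taken over all the ends of $M$, are pairwise disjoint, and each
contains an end of $M'$. Hence $M'$ has at least twice as many ends as $M$. But
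$T^{-1}$ multiplies degrees by $s^{-1}\not\equiv\pm1\pmod d$, so by the same
argument $M$ has at least twice as many ends as $M'$. This is absurd, and so
$s=1$.

Now $|Y'|=|Y|$ for every flacet $Y$. As $Y$ runs through the branches of any
piece $E_p$, the function $\sum_Y1_{Y'}$ is constant, and its values add up to
$d$. So the sets $Y'$ form a partition of $E'$. As before, they are the branches
of $E'_{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii)]
Form $\A''$ by parallel connections of the pieces of $\A$, following the tree of
$\A'$ and the given isomorphisms of weighted matroids. Then
$P_{\A''}\cong P_{\A'}$. By Lemma \ref{lem:pieces}(i), both $F_\A$ and $F_{\A''}$
are the $\Z/d$-cover of $\prod_pU(M|E_p)$ which sends each meridian to its weight.
So they are isomorphic varieties. The two boundaries are large level sets of two
proper nonnegative real polynomial functions on this variety. By the curve
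selection lemma, near infinity their gradients are nonzero and never opposite.
Flowing along the sum of the unit gradients identifies the level sets.
\end{proof}

\begin{ex}\label{ex:six}
Consider the two arrangements of $14$ hyperplanes in $\C^6$ given by
\[
  x_0x_1\cdots x_5\prod_{a=1}^5\left(x_{a-1}^{m_a}-x_a^{m_a}\right),\qquad
  m=(1,1,1,2,3)\ \text{ or }\ m=(1,1,2,1,3).
\]
Both are irreducible, being chains of five pieces of rank two. The $2$-flats with
four and five elements meet in the first case, but not in the second. So the
lattices are not isomorphic. In the coordinates $x_0$ and $y_a=x_a/x_{a-1}$, the
two polynomials are
\[
  x_0^{14}\,g\cdot y_3^8(1-y_3)\,y_4^5(1-y_4^2),\qquad
  x_0^{14}\,g\cdot y_3^7(1-y_3^2)\,y_4^5(1-y_4),
\]
where $g=y_1^{12}(1-y_1)y_2^{10}(1-y_2)y_5(1-y_5^3)$. The substitution
$(x_0,y_3,y_4)\mapsto(x_0y_3y_4,y_4^{-1},y_3^{-1})$ turns the second into the
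first. So the Milnor fibers are isomorphic, compatibly with the monodromy.
\end{ex}

\begin{ex}\label{ex:red}
The reducible arrangements in $\C^4$ defined by
\[
  xy(x+y)\cdot zw(z^2-w^2),\qquad xyz(x+y)(x^2-z^2)\cdot w
\]
have different lattices. Both Milnor fibers are isomorphic to the product of
$\C^*$ with two projective lines, punctured at three and four points
respectively. For the first, this is because the degrees $3$ and $4$ of the two
factors are coprime. For the second, eliminate $w$ and use the coordinates
$x,y/x,z/x$.
\end{ex}

\section{General case: non-exceptional arrangements}\label{s:nonexc}

We now assume that $\A$, and hence $\A'$, is non-exceptional. We must show that
$T$ or $-T$ takes each $e_i$ to some $e_{i'}$. The argument depends on whether
$M$ is $3$-connected.

\begin{lem}\label{lem:twosum}
Theorem \ref{thm:main}(ii) holds if $\A$ is non-exceptional and $M$ is not
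$3$-connected.
\end{lem}

\begin{proof}
There is a partition $E=E_+\amalg E_-$ with $|E_\pm|\geq2$ and
$\rk E_++\rk E_-=r+1$. The spans of the two sides meet in a line $\C\xi$. No
$\alpha_i$ lies on this line, since $i$ would be a joint.

Let $j\in E_+$ and $k\in E_-$. Then $\{j,k\}$ is a flat, because a third element
in its closure would force $\alpha_j$ or $\alpha_k$ to lie in $\C\xi$. We claim
that $M/\{j,k\}$ is connected. Since $M/j$ is connected, any $a\in E_+\sm j$ lies
in a circuit of $M/j$ which meets $E_-$. Let $I_a$ be the part of this circuit in
$E_+$. Modulo $\alpha_j$, it is independent and expresses $\xi$ with all
coefficients nonzero. Similarly, any $b\in E_-\sm k$ lies in such a set
$I_b\subset E_-$, modulo $\alpha_k$. Then $I_a\cup I_b$ is a circuit of
$M/\{j,k\}$ containing $a$ and $b$. This proves the claim, and so $(j,\{j,k\})$
is admissible.

Apply Lemma \ref{lem:string}(iii) to all these pairs, and replace $T$ by $-T$ if
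necessary. We get $Te_i=e_{Q_i}$ for all $i\in E$. The sets $Q_i$ have a common
size $s$ prime to $d$, and $Q_j\cap Q_k=\emptyset$ for $j\in E_+$, $k\in E_-$.
The function $\sum_i1_{Q_i}$ is constant, and so equal to $s$. Therefore
\[
  Te_{E_+}=s\,e_W,\qquad W=\bigcup_{j\in E_+}Q_j .
\]
Since $de_W\in\Lambda'$, we have $(d/s)e_{E_+}\in\Lambda\subset L$. Thus $s$
divides $d$, and so $s=1$.
\end{proof}

\begin{block}\label{block:cent}
For $v\in V$, set $C(v)=\{w\in V\mid v\wedge w\in\Theta_2\}$. We have
$TC(v)=C(Tv)$. By \ref{block:OS}, $w\in C(v)$ if and only if the functions
$1,v,w$ are linearly dependent on every dependent triple in $E$. This has two
consequences.
\begin{enumerate}
\item The space $C(e_j)$ consists of the functions which are constant on
$Z\sm j$, for each $2$-flat $Z\ni j$. It is spanned by $e_j$ and these $e_Z$, and
its dimension is the number of these flats.
\item If $X$ is a proper flat and $i\in X$, then $e_i\in C(e_X)$. Indeed, a
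dependent triple which is not contained in $X$ meets $X$ in at most one element.
\end{enumerate}
\end{block}

\begin{lem}\label{lem:three}
Theorem \ref{thm:main}(ii) holds if $M$ is $3$-connected.
\end{lem}

\begin{proof}
By a theorem of Cunningham \cite{Cunningham} and Seymour \cite{Seymour}, a
$3$-connected matroid of rank at least three has an element $j$ such that the
simplification of $M/j$ is $3$-connected. Contracting one more element leaves a
connected matroid. Hence $M/Z$ is connected for every $2$-flat $Z\ni j$, and
$(l,Z)$ is admissible for all $l\in Z$. Throughout the proof, $Z$ runs through
these flats, and $\nu$ is their number. Write $T\gamma_j=\gamma_Q$ and
$X=E'\sm Q$.

\emph{Step 1: the sign.} The space $V'/\Q e_Q$ is the direct sum of the functions
on $Q$ and the functions on $X$, each modulo constants. By Lemma
\ref{lem:string}(i), the partition given by $T\Pi(j,Z)$ splits only one of $Q$
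and $X$. So the class of $Te_Z$ lies in one of the two summands. Modulo $e_j$, the
only relation among the $e_Z$ is that they sum to zero. By \ref{block:obs}(ii),
they all map to the same summand. Replacing $T$ by $-T$ exchanges $Q$ and $X$. We
may thus assume that $Q$ is a block of each of these partitions. By
\ref{block:cent}(i), the space $C(e_Q)=TC(e_j)$ has dimension $\nu$, and all its
elements are constant on $Q$.

\emph{Step 2: $c_Q=1$.} This is clear if $|Q|=1$, so suppose that $|Q|\geq2$. By
Step 1 and \ref{block:cent}(ii), $Q$ is not a flat. Hence $X$ is a flat, and
$C(e_Q)=C(e_X)$ contains $e_i$ for every $i\in X$. Comparing dimensions, we find
\begin{equation}\label{eq:nu}
  |X|=\nu\qquad\text{if } |Q|\geq2 .
\end{equation}
So $c_Q$ divides $d$ and $\nu$. By Lemma \ref{lem:string}(ii), it also divides
every $c_{Z^*}$, and hence every $|Z|$. Since $\sum_Z|Z|=d-1+\nu$, we get
$c_Q=1$.

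\emph{Step 3: $|Q|=1$.} By Step 2 and Lemma \ref{lem:string}(ii), we have
$Te_j=e_Q$ and $Te_{Z^*}=e_S$. Here the set $S$ depends on $Z$, and either
contains $Q$ or is disjoint from it. Let $u_Z$ be the function which represents
$Te_{Z\sm j}$ and vanishes on $Q$. If $|Z|=2$, then $|S|=|Q|$ and $S\neq Q$, so
$S$ is disjoint from $Q$ and $u_Z=1_S$. If $|Z|\geq3$, then
$Te_{Z\sm j}=e_S-e_Q$, so $u_Z$ is $1_{S\sm Q}$ or $1_S+1_X$. In every case,
$u_Z$ is nonzero and takes nonnegative integer values. From
$\sum_Ze_{Z\sm j}=-e_j$ we obtain $\sum_Zu_Z=1_X$. Hence $u_Z=1_{X_Z}$, where the
sets $X_Z$ form a partition of $X$ into $\nu$ parts.

Suppose that $|Q|\geq2$. By \eqref{eq:nu}, each $X_Z$ is a singleton, and so a
flacet of $M'$. Then $e_{Z\sm j}$ is proportional to an element of $\Gamma$, and
either $Z\sm j$ or its complement is a flat. By \ref{block:obs}(i), this forces
$|Z|=2$. But then $|Q|=|S|=|X_Z|=1$, a contradiction.

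So $Q=\{j'\}$. The space $C(e_{j'})=TC(e_j)$ consists of the functions which are
constant on each $X_Z$. By \ref{block:cent}(i), the sets $Z'=X_Z\cup j'$ are the
$2$-flats of $M'$ containing $j'$. Moreover, $Te_Z=e_{Z'}$.

\emph{Step 4: the other hyperplanes.} If $Z=\{j,k\}$, then $|X_Z|=|Q|=1$, so
$Te_k=e_{k'}$ for some $k'$. Now let $|Z|\geq3$. Applying Lemma
\ref{lem:string}(i) to $(l,Z)$, for $l\in Z$, shows that $Te_l$ is constant either
on $Z'$ or on $E'\sm Z'$. Modulo $e_Z$, the only relation among these $e_l$ is
that they sum to zero. Also, $Te_j=e_{j'}$ is not constant on $Z'$. By
\ref{block:obs}(ii), every $Te_l$ is constant on $E'\sm Z'$. Thus
\[
  T\gamma_l=\pm\gamma_{S_l},\qquad \emptyset\neq S_l\subsetneq Z' .
\]
If $|S_l|\geq2$, then $S_l$ is not a flat, so $E'\sm S_l$ is one. It meets the
$2$-flat $Z'$ in a single element, contradicting \ref{block:obs}(i). Hence
$Te_l=\pm e_{l'}$ for some $l'\in Z'$. The $l'$ are distinct, and
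$\sum_{l\in Z}Te_l=e_{Z'}$, so all the signs are positive. As the flats $Z$ cover
$E$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
An isomorphism $\varphi\colon F_\A\to F_{\A'}$ induces a homotopy equivalence
$B\to B'$, compatible with $\varphi$ on collars up to homotopy. By Theorem
\ref{thm:main}, $Te_i=\varepsilon e_{i'}$ for a bijection $i\mapsto i'$. Since
$f=1$ on $F_\A$, the winding number of $\alpha_i$ along $v\in\Lambda$ is
$v_i-\frac1d\sum_lv_l$. So the unit
$\varphi^*\alpha'_{i'}\cdot\alpha_i^{-\varepsilon}$ has winding number zero along
$\gamma_X$, for every proper flat $X$. These loops are the meridians of the
boundary divisors in the normalization of the wonderful compactification in
$F_\A$. Hence the unit has no zeros or poles on a normal projective variety, and
is constant.

If $\varepsilon=-1$, then a linear relation among the $\alpha'_{i'}$ gives a
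linear relation among the $1/\alpha_i$ on $F_\A$, and by homogeneity on $\C^r$.
This is impossible, as these functions have distinct poles. So each
$\varphi^*\alpha'_{i'}$ is a nonzero multiple of $\alpha_i$. Both families of forms
span $(\C^r)^*$, and the result follows.
\end{proof}

\begin{ex}\label{ex:converse}
For every $r\geq4$, the lattice of a non-exceptional arrangement does not
determine the boundary. By \cite{AGV}, there are two arrangements in $\C^3$ with
isomorphic lattices, whose groups $G,G'$ differ in the torsion of their lower
central series quotients. Pull them back to $\C^r$ by a linear projection, and add
$r+1$ generic hyperplanes. The resulting arrangements $\A,\A'$ have isomorphic
lattices. They are non-exceptional, because $M$ and each $M/i$ have a spanning
circuit.

By the Lefschetz theorem and the product theorem of Oka and Sakamoto \cite{OkaS},
the complement of $\A$ in $\C^r$ has group $G\times\Z^{r+1}$, with the second
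factor generated by the new meridians. The group $\pi_1(F_\A)$ is the kernel of
the total linking number, so it is isomorphic to $G\times\Z^r$. Since $F_\A$ is
Stein of dimension at least three, this is also $\pi_1(\partial F_\A)$. Likewise
$\pi_1(\partial F_{\A'})\cong G'\times\Z^r$, and the two groups are distinguished
by their lower central series.
\end{ex}

\end{document}
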